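\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rn}{^{(n)}}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\clmn}{c_{\lambda\mu}^{\,\nu}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Tensor product stabilization from the Weyl--Kac formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the series of Dynkin diagrams obtained by growing a tail
of type $A$ from one node of a symmetrizable diagram. Kleber and
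Viswanath proved that, for extensible series, tensor product
multiplicities of double headed weights are eventually independent of
$n$. We give a short proof from the Weyl--Kac character formula and the
Jacobi--Trudi and Pieri identities. It uses no paths, crystals or quiver
varieties. It also removes the coprimality hypothesis from the theorem,
and it lowers the bound for the stable range to one that is attained in
type $A$.
\end{abstract}

\section{Introduction}

This article concerns the Kac--Moody algebras whose Dynkin diagrams
$X_n$ consist of a fixed symmetrizable diagram $X$, with $d$ nodes, and
a tail of growing length:
\begin{center}
\setlength{\unitlength}{14pt}
\begin{picture}(13,3)(-3,-1.5)
\put(-1,0){\oval(3.6,2.6)}
\put(-1.6,0){\makebox(0,0){$X$}}
\multiput(0,0)(2,0){3}{\circle*{.25}}
\put(9,0){\circle*{.25}}
\put(0,0){\line(1,0){5.4}}
\put(7.6,0){\line(1,0){1.4}}
\put(6.5,0){\makebox(0,0){$\cdots$}}
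\put(0,-.6){\makebox(0,0){\footnotesize $d$}}
\put(2,-.6){\makebox(0,0){\footnotesize $d+1$}}
\put(4,-.6){\makebox(0,0){\footnotesize $d+2$}}
\put(9,-.6){\makebox(0,0){\footnotesize $n$}}
\end{picture}
\end{center}
A double headed weight $\lambda$ prescribes finitely many labels at each
end of the diagram. Putting zeros in between gives a dominant weight
$\lambda\rn$ for every large $n$. Kleber and Viswanath \cite{KV} showed,
for the diagrams $X$ they call extensible, that the multiplicity
$\clmn(n)$ of $L(\nu\rn)$ in $L(\lambda\rn)\otimes L(\mu\rn)$ is constant
for large $n$. This extended work of R.~Brylinski \cite{Br} on $A_n$.
Our purpose is to give a simpler proof of their theorem.

The proof in \cite{KV} first determines the structure of the weight
lattice modulo the root lattice. It then matches Littelmann paths in
different ranks by a delicate induction with raising operators.
Viswanath \cite{Vi} carried this method over to a string joining two
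arbitrary diagrams. Webster \cite{We} treated still more general
diagrams, using the realization of crystals by components of quiver
varieties, together with folding when $X$ is not simply laced.

We stay with the series $X_n$ and use only characters. We expand the
numerator of the Weyl--Kac formula in characters of a copy of $gl_m$
belonging to the tail. A glance at reduced words shows that the terms
that matter come from a subgroup of the Weyl group that does not depend
on $n$. The rank then enters only as the number of variables in some
symmetric functions, and the theorem follows. The lattice theory of
\cite{KV} is replaced by one application of Cramer's rule. We use no
result of \cite{KV}, and we do not assume stabilization in type $A$.

The tools have precedents. Grouping the Weyl--Kac numerator by cosets is
the character form of the Kostant--Garland--Lepowsky homology formula
\cite{GL}, which Benkart, Kang and Misra \cite{BKM} combined with type $A$
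representation theory to compute root multiplicities. Closest to our
method are the papers of Pakharev \cite{Pa} and Motorin \cite{Mo}, who,
following Etingof \cite{Et}, interpolate the grouped formula to complex
rank. In particular, the idea that its terms stabilize is not ours, and
the first step in the proof of Lemma~\ref{letters} is a standard fact
that also appears as \cite[Lemma 5.3]{Mo}. The determinant in
Lemma~\ref{JT} is the known formula for universal rational characters
\cite{CK,Ko}; we include its short derivation.

\section{Statement of the main theorem}

\subsection{The series $X_n$}

Let $X$ be the Dynkin diagram of a symmetrizable generalized Cartan
matrix, with nodes $1,\dots,d$, the node $d$ being marked. For $n\ge d$,
form $X_n$ by adding nodes $d+1,\dots,n$ and joining $i$ to $i+1$ by a
simple edge for $d\le i<n$. Let $X_{d-1}$ be $X$ without its marked node.
Write $C(X_n)$ for the Cartan matrix and $\det X_n$ for its determinant,
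which is $1$ for the empty diagram. Expansion along the last row gives
$\det X_n=2\det X_{n-1}-\det X_{n-2}$ for $n>d$. Hence
\[
\Delta:=\det X_n-\det X_{n-1}
\]
is the same for all $n\ge d$. In \cite{KV}, $X$ is called
\emph{extensible} if $\Delta$ and $\det X$ are nonzero and coprime.
\emph{We assume only that $\Delta\ne0$.} Then $|\det X_n|\to\infty$, and
$\det X_n$ vanishes for at most one $n$.

\subsection{Notation}

We follow \cite{Kac} for Kac--Moody algebras. The algebra of $X_n$ has
simple roots $\alpha_i$, simple coroots $\ca_i$ and fundamental weights
$\omega_i$, and the $(i,j)$ entry of $C(X_n)$ is $\alpha_j(\ca_i)$. We put
$Q^+=\sum_i\Z_{\ge0}\alpha_i$ and fix $\rho$ with all $\rho(\ca_i)=1$.
The Weyl group $W$ has simple reflections $w_i$ and sign character
$\varepsilon$. The dependence of these objects on $n$ is left implicit.

We follow \cite[Chapter I]{Mac} for symmetric functions. A partition
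$\sigma$ has size $|\sigma|$, conjugate $\sigma'$, and $\ell(\sigma)$
nonzero parts. The ring of symmetric functions is
$\Sym=\Z[e_1,e_2,\dots]$, with $\deg e_k=k$, $e_0=1$, and $e_k=0$ for
$k<0$. Schur functions are written $S_\sigma$.

\subsection{Double headed weights}

Let $\mathcal H_2^+$ be the set of pairs $\lambda=(x,y)$ of finitely
supported sequences of nonnegative integers. For large $n$ put
\[
\lambda\rn=\sum_i x_i\,\omega_i+\sum_j y_j\,\omega_{n+1-j}.
\]
We write $x^\lambda$ for $x$, and $\tau^\lambda$ for the partition whose
$j$th part is $y_j+y_{j+1}+\cdots$.

Fix $\lambda,\mu,\nu\in\mathcal H_2^+$. Choose $l\ge d$ and $r\ge0$ such
that all three pairs have $x_i=0$ for $i>l$ and $y_j=0$ for $j>r$. We
regard $x^\lambda,x^\mu,x^\nu$ as columns in $\Z^l$, and we always take
$n\ge l+r$. Let $\clmn(n)$ be the multiplicity of the irreducible highest
weight module $L(\nu\rn)$ in $L(\lambda\rn)\otimes L(\mu\rn)$. For
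extensible $X$, the following is \cite[Theorem 2.6]{KV}.

\begin{theorem}\label{main}
If $\Delta\neq0$, then $\clmn(n)$ takes the same value for all
sufficiently large $n$.
\end{theorem}

Section~\ref{boxes} disposes of a case in which this value is zero.
Section~\ref{chars} treats the remaining case and gives an explicit
bound on $n$.

\section{The condition on the number of boxes}\label{boxes}

\subsection{Coordinates on the tail}

Put $m=n-l+1$, so that $m>r$. The nodes $l+1,\dots,n$ form the diagram of
$gl_m$. For partitions with $\ell(\sigma)+\ell(\tau)\le m$, let
\[
[\sigma,\tau]=(\sigma_1,\sigma_2,\dots,0,\dots,0,\dots,-\tau_2,-\tau_1)
\in\Z^m,
\]
and put $\bar\lambda=[\emptyset,\tau^\lambda]$. Define $\bar\mu$ and
$\bar\nu$ in the same way. These three vectors have first entry $0$. For
$\beta=\sum_i b_i\alpha_i$, set $b_{n+1}=0$ and
\[
h(\beta)=(b_1,\dots,b_l),\qquad
\partial\beta=(b_l-b_{l+1},\;b_{l+1}-b_{l+2},\;\dots,\;b_n-b_{n+1}).
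\]
These two vectors determine $\beta$, and the $m$ entries of
$\partial\beta$ add up to $b_l$. Directly from the definitions, for
$1\le j<m$,
\begin{equation}\label{diff}
\lambda\rn(\ca_{l+j})=\bar\lambda_j-\bar\lambda_{j+1},\qquad
-\beta(\ca_{l+j})=(\partial\beta)_j-(\partial\beta)_{j+1}.
\end{equation}

\subsection{An application of Cramer's rule}

Let $B$ be the matrix $C(X_l)$ with its last diagonal entry changed from
$2$ to $1$. Then $\det B=\det X_l-\det X_{l-1}=\Delta\ne0$. For
$x\in\Z^l$, let $D(x)$ be the determinant of $B$ with its last column
replaced by $x$.

\begin{definition}
The \emph{number of boxes} of $\lambda$ is
$|\lambda|_X=D(x^\lambda)-\Delta|\tau^\lambda|$. For our fixed triple,
put
\[
K=|\lambda|_X+|\mu|_X-|\nu|_X,\qquad
s=|\tau^\lambda|+|\tau^\mu|-|\tau^\nu|,\qquad
p=B^{-1}(x^\lambda+x^\mu-x^\nu).
\]
\end{definition}

None of these depends on $n$. The coefficients of the linear form $D$ are
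the integers $a_i$ of \cite[Section 3]{KV}, so $|\lambda|_X$ has the same
meaning as there. When $K=0$, the number $s$ is the \emph{depth} of
$\lambda+\mu-\nu$ in the sense of \cite{KV}.

\begin{proposition}\label{cramer}
Suppose $\det X_n\ne0$, and let $\gamma=\lambda\rn+\mu\rn-\nu\rn$.
\begin{enumerate}
\item If $\clmn(n)\ne0$, then $\det X_n$ divides $K$.
\item If $K=0$, then
\begin{equation}\label{gamma}
h(\gamma)=p,\qquad p_l=s,\qquad
\partial\gamma=\bar\nu-\bar\lambda-\bar\mu .
\end{equation}
\end{enumerate}
\end{proposition}

\pf Write $\gamma=\sum b_i\alpha_i$ with $b_i\in\mathbb Q$. By
\eqref{diff}, all entries of $\bar\lambda+\bar\mu+\partial\gamma-\bar\nu$
are equal, say to $k$. The first entry gives $k=b_l-b_{l+1}$, and the sum
of the entries gives $b_l=s+mk$. Evaluating $\gamma$ on
$\ca_1,\dots,\ca_l$ gives
\[
B\,h(\gamma)=x-(0,\dots,0,k)^T,\qquad\text{where }
x=x^\lambda+x^\mu-x^\nu .
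\]
By Cramer's rule, $\Delta b_l=D(x)-k\det X_{l-1}$. Therefore
\[
K=D(x)-\Delta s=k\,(\det X_{l-1}+m\Delta)=k\det X_n .
\]
If $\clmn(n)\neq0$, then $\gamma\in Q^+$, so $k$ is an integer. This
proves (1). If $K=0$, then $k=0$, and (2) follows. \done

Since $|\det X_n|\to\infty$, part (1) proves Theorem~\ref{main} when
$K\ne0$.

\begin{remark}\label{singular}
In the one possible rank with $\det X_n=0$, a weight is not determined by
its labels, and $\clmn(n)$ needs a normalization. This rank is irrelevant
to Theorem~\ref{main}, but we include it in the explicit bound as follows.
If $K=0$, then $p_l=D(x)/\Delta=s$, so \eqref{gamma} defines a unique
rational combination $\gamma$ of simple roots. By the calculation above,
$\lambda\rn+\mu\rn-\gamma$ has the labels prescribed by $\nu$, and we take
it to be $\nu\rn$. The same normalization is implicit in
\cite[Proposition 4.1]{KV}.
\end{remark}

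\section{Characters and the proof of the main theorem}\label{chars}

\subsection{The stable range}

It remains to prove the following more precise statement.

\begin{theorem}\label{explicit}
If $|\lambda|_X+|\mu|_X=|\nu|_X$, then $\clmn(n)$ takes the same value for
all $n\ge l+r+\max(s-1,0)$.
\end{theorem}

The bound obtained in the proof of \cite[Theorem 4.5]{KV} is $l+r+2s$.

From now on $K=0$ and $n$ lies in the stated range. Thus \eqref{gamma}
holds, and
\begin{equation}\label{range}
m\ge r+s,\qquad\text{that is,}\qquad l+s-1\le n-r .
\end{equation}
If $p\notin\Z_{\ge0}^l$, then $\gamma\notin Q^+$ and $\clmn(n)=0$ for every
$n$. So we assume $p\in\Z_{\ge0}^l$. In particular $s\ge0$.

\subsection{The character formula}

For a dominant integral weight $\eta$ of $X_n$, let
\[
N_\eta=\sum_{w\in W}\varepsilon(w)\,e^{w(\eta+\rho)-(\eta+\rho)}
\ \in\ \Z[[e^{-\alpha_1},\dots,e^{-\alpha_n}]].
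\]
The weights $w(\eta+\rho)$ are distinct, and only the one with $w=1$ is
dominant \cite[Proposition 3.12]{Kac}. The Weyl--Kac formula says that
$\operatorname{ch}L(\eta)=e^\eta N_\eta/N_0$ \cite[Theorem 10.4]{Kac}. A
tensor product of two such modules is a direct sum of such modules
\cite[\S10.7]{Kac}. Multiply its character by $N_0$. Since $\eta$ is the
only dominant exponent in $e^\eta N_\eta$, we find that
\begin{equation}\label{coef}
\clmn(n)=\text{the coefficient of $e^{-\gamma}$ in }
N_{\lambda\rn}N_{\mu\rn}/N_0 .
\end{equation}

We now change variables, writing
\[
e^{-\beta}=t^{h(\beta)}z^{\partial\beta},\qquad
t=(t_1,\dots,t_l),\quad z=(z_1,\dots,z_m).
\]
For instance, $e^{-\alpha_{l+j}}=z_{j+1}/z_j$ for $1\le j<m$. Let
$\delta=(m-1,\dots,1,0)$. For $v\in\Z^m$ put $a_v=\det(z_i^{v_j})$, and for
weakly decreasing $\kappa\in\Z^m$ put
$\chi_\kappa=a_{\kappa+\delta}/a_\delta$. The $\chi_\kappa$ form a basis of
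the symmetric Laurent polynomials in $z$. The coefficient of $\chi_\kappa$
in such a polynomial $F$ is the coefficient of $z^{\kappa+\delta}$ in
$a_\delta F$.

What we say next about $\lambda$ applies equally to $\mu$ and to the zero
weight. For $w\in W$, put
\[
\beta_w=\lambda\rn+\rho-w(\lambda\rn+\rho)\in Q^+,\qquad
\kappa_w=\bar\lambda+\partial\beta_w .
\]
By \eqref{diff}, $w(\lambda\rn+\rho)(\ca_{l+j})$ is the $j$th entry of
$\kappa_w+\delta$ minus the $(j+1)$st. So replacing $w$ by $w_{l+j}w$
exchanges these two entries and preserves $h(\beta_w)$. The reflections
$w_{l+1},\dots,w_n$ generate a symmetric group $\mathfrak S_m$. Since the
$\beta_w$ are distinct, each coset $\mathfrak S_mw$ contains exactly one
element for which $\kappa_w+\delta$ is strictly decreasing. We call that
element \emph{minimal}. Thus
\[
w\text{ is minimal}\iff \kappa_w\text{ is weakly decreasing}
\iff w(\lambda\rn+\rho)(\ca_i)>0\text{ for all }i>l .
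\]
Summing one coset at a time gives
\begin{equation}\label{A}
z^{\bar\lambda+\delta}N_{\lambda\rn}=a_\delta A_\lambda,
\qquad\text{where}\quad
A_\lambda=\sum_{w\text{ minimal}}\varepsilon(w)\,t^{h(\beta_w)}\chi_{\kappa_w}.
\end{equation}

Let $w$ be minimal and $\beta_w=\sum b_i\alpha_i$. The entries of
$\kappa_w$ add up to $b_l-|\tau^\lambda|$, and the smallest is
$b_n-\tau^\lambda_1\ge-\tau^\lambda_1$. Hence each monomial in $t$ occurs
only finitely often in $A_\lambda$, so $A_\lambda$ is a power series in $t$
whose coefficients are symmetric Laurent polynomials. For the zero weight,
the same observation shows that $h(\beta_w)=0$ forces $\beta_w=0$. So
$A_0=1$ at $t=0$, and $A_0$ has the inverse $\sum_{j\ge0}(1-A_0)^j$.

The factors $z^{-\delta}a_\delta$ and $z^{-\bar\lambda}A_\lambda$ of
$N_{\lambda\rn}$ are also power series in the $e^{-\alpha_i}$ with constant
term $1$. We may therefore cancel, and obtain
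\[
z^{\bar\lambda+\bar\mu+\delta}\,N_{\lambda\rn}N_{\mu\rn}/N_0
=a_\delta\,A_\lambda A_\mu/A_0 .
\]
By \eqref{gamma},
$z^{\bar\lambda+\bar\mu+\delta}e^{-\gamma}=t^pz^{\bar\nu+\delta}$. So
\eqref{coef} becomes
\begin{equation}\label{coef2}
\clmn(n)=\text{the coefficient of $t^p\chi_{\bar\nu}$ in }
A_\lambda A_\mu/A_0 .
\end{equation}

Since $p_l=s$, we need the three series only modulo $t_l^{s+1}$. The next
proposition describes them to that order. Its proof is in
Section~\ref{proofofkey}.

\begin{proposition}\label{key}
There is a family, independent of $n$, of triples
$(\varepsilon,h,\sigma)$ such that
\[
A_\lambda\equiv\sum_{(\varepsilon,h,\sigma)}
\varepsilon\,t^h\,\chi_{[\sigma,\tau^\lambda]}\pmod{t_l^{s+1}} .
\]
Here $\varepsilon=\pm1$, $h\in\Z^l_{\ge0}$, and $\sigma$ is a partition with
$|\sigma|=h_l\le s$. Each $h$ occurs finitely often.
\end{proposition}

\subsection{Symmetric functions}

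Define a ring homomorphism $\ev_m$ on $\Sym\otimes\Sym$ by
\[
\ev_m(f\otimes g)=f(z_1,\dots,z_m)\,g(z_1^{-1},\dots,z_m^{-1}).
\]
By \emph{left degree} we mean degree in the first tensor factor.

\begin{lemma}\label{JT}
For partitions $\sigma,\tau$ there is an element
$U_{\sigma,\tau}\in\Sym\otimes\Sym$, of left degree at most $|\sigma|$, with
$\ev_m(U_{\sigma,\tau})=\chi_{[\sigma,\tau]}$ for all
$m\ge\ell(\sigma)+\ell(\tau)$. We may take $U_{\emptyset,\emptyset}=1$.
\end{lemma}

\pf Let $q=\tau_1$. Adding $q$ to every entry of $[\sigma,\tau]$ gives a
partition $\pi$ with column lengths
$m-\tau'_q,\dots,m-\tau'_1,\sigma'_1,\sigma'_2,\dots$, and
$\chi_{[\sigma,\tau]}=S_\pi(z)/(z_1\cdots z_m)^q$. The dual Jacobi--Trudi
identity \cite[I, (3.5)]{Mac} says that $S_\pi=\det(e_{\pi'_i-i+j})$, where
we may take the matrix to have size $q+\sigma_1$. Divide each of its first
$q$ rows by $z_1\cdots z_m$. For every integer $k$ we have
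$e_{m-k}(z)/(z_1\cdots z_m)=e_k(z^{-1})$. So $\chi_{[\sigma,\tau]}$ is the
determinant with $(i,j)$ entry
\[
e_{\tau'_{q+1-i}+i-j}(z^{-1})\quad\text{for }i\le q,\qquad\qquad
e_{\sigma'_{i-q}-i+j}(z)\quad\text{for }i>q .
\]
Neither the size nor the subscripts involve $m$, so this determinant
defines $U_{\sigma,\tau}$. A nonzero term that uses column $j_i$ in row $i$
has left degree $|\sigma|+\sum_{i>q}(j_i-i)\le|\sigma|$. \done

\begin{lemma}\label{pieri}
Let $U\in\Sym\otimes\Sym$ have left degree at most $s$, and let
$\ell(\tau)\le r$. Then the coefficient of $\chi_{[\emptyset,\tau]}$ in
$\ev_m(U)$ is the same for all $m\ge r+s$.
\end{lemma}

\pf By linearity we may take $U=f\otimes S_\pi$, where $f$ is a monomial
in the $e_k$ of degree at most $s$. The $\chi_\kappa$ are orthonormal for
the form
\[
\langle F,G\rangle=\frac1{m!}\,\Bigl(\text{constant term of }
F(z)\,G(z^{-1})\,a_\delta(z)\,a_\delta(z^{-1})\Bigr).
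\]
Since $\chi_{[\emptyset,\tau]}=S_\tau(z^{-1})$, the coefficient in question
is
\[
\langle f(z)S_\pi(z^{-1}),\,S_\tau(z^{-1})\rangle
=\langle f(z)S_\tau(z),\,S_\pi(z)\rangle .
\]
By Pieri's rule \cite[I, (5.17)]{Mac}, multiplying a Schur function by
$e_k$ adds $k$ boxes, no two in the same row, in all possible ways. So every
Schur function in $fS_\tau$ has at most $r+s\le m$ rows. The right side is
therefore the coefficient of $S_\pi$ in $fS_\tau$, computed in $\Sym$.
(Both are zero if $\ell(\pi)>m$.) \done

\noindent{\bf Proof of Theorem~\ref{explicit}:}
Consider the power series in $t$ over $\Sym\otimes\Sym$ in which the
coefficient of each $t^h$ has left degree at most $h_l$. They form a ring,
and the geometric series shows that any element with constant term $1$ is a
unit of this ring. By Proposition~\ref{key} and Lemma~\ref{JT}, the series
\[
\widetilde A_\lambda=\sum_{(\varepsilon,h,\sigma)}
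\varepsilon\,t^h\,U_{\sigma,\tau^\lambda}
\]
lies in this ring, does not depend on $n$, and satisfies
$\ev_m(\widetilde A_\lambda)\equiv A_\lambda \pmod{t_l^{s+1}}$. The same
holds for $\widetilde A_\mu$ and $\widetilde A_0$, and $\widetilde A_0$ has
constant term $1$.

Let $U$ be the coefficient of $t^p$ in
$\widetilde A_\lambda\widetilde A_\mu/\widetilde A_0$. It does not depend on
$n$, and its left degree is at most $p_l=s$. By \eqref{coef2}, $\clmn(n)$ is
the coefficient of $\chi_{[\emptyset,\tau^\nu]}$ in $\ev_m(U)$. By
\eqref{range} and Lemma~\ref{pieri}, this is independent of $n$. \done

\subsection{Proof of Proposition~\ref{key}}\label{proofofkey}

Let $W^0$ be the subgroup of $W$ generated by the $w_i$ with $i<l+s$.

\begin{lemma}\label{letters}
If $w$ is minimal and the coefficient of $\alpha_l$ in $\beta_w$ is at most
$s$, then $w\in W^0$.
\end{lemma}

\pf Take a reduced word $w=w_{i_1}\cdots w_{i_k}$, and put
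$\theta_j=w_{i_1}\cdots w_{i_{j-1}}(\alpha_{i_j})$. Each $\theta_j$ is a
positive root and each $w^{-1}\theta_j$ is a negative root
\cite[Lemma 3.11]{Kac}. Telescoping gives
\begin{equation}\label{tele}
\beta_w=\sum_{j=1}^k(\lambda\rn+\rho)(\ca_{i_j})\;\theta_j ,
\end{equation}
where every coefficient is at least $1$. For the standard invariant form,
\[
(w(\lambda\rn+\rho)\mid\theta_j)=(\lambda\rn+\rho\mid w^{-1}\theta_j)<0 .
\]
By minimality, $w(\lambda\rn+\rho)$ pairs positively with every $\alpha_i$
with $i>l$. So the support of each $\theta_j$ contains a node $\le l$.

Suppose a letter $i\ge l$ occurs in the word for the first time in position
$j$. Then $\alpha_i$ has coefficient $1$ in $\theta_j$. The support of a root
is connected \cite[Lemma 1.6]{Kac}, so the support of $\theta_j$ contains all
of $l,l+1,\dots,i$.

That support consists of letters of the word. So if a letter $M\geq l$
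occurs, then all of $l,\dots,M$ occur. Their first occurrences give $M-l+1$
terms of \eqref{tele} that involve $\alpha_l$. Hence $M-l+1\le s$. \done

By the lemma, only elements $w\in W^0$ contribute to $A_\lambda$ modulo
$t_l^{s+1}$. For $i<l+s$, inequality \eqref{range} gives
$\lambda\rn(\ca_i)=x_i^\lambda$ (which is $0$ if $i>l$). For these $i$,
\[
\beta_{w_iw}=w_i(\beta_w)+(x^\lambda_i+1)\,\alpha_i .
\]
By induction on a word for $w\in W^0$, the element $\beta_w$ is a combination
$\sum_{i<l+s}b_i\alpha_i$ whose coefficients do not depend on $n$. As
$\beta_w$ determines $w$, this also identifies the groups $W^0$ for different
$n$. Since $m\ge r+s$, we have
\[
\kappa_w=(\sigma_1,\dots,\sigma_s,0,\dots,0,
-\tau^\lambda_r,\dots,-\tau^\lambda_1),
\qquad \sigma_j=b_{l+j-1}-b_{l+j}.
\]
The $\sigma_j$ add up to $b_l$, and $\sigma_s=b_{l+s-1}\ge0$ if $s>0$. So $w$
is minimal exactly when $\sigma$ is a partition. This condition does not
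involve $n$, and when it holds, $\kappa_w=[\sigma,\tau^\lambda]$. The required
family consists of the triples $(\varepsilon(w),h(\beta_w),\sigma)$ for the
minimal $w\in W^0$ with $b_l\le s$. Finiteness for each $h$ was shown after
\eqref{A}. This proves Proposition~\ref{key}, and completes the proofs of
Theorems~\ref{explicit} and~\ref{main}. \done

\subsection{Two special cases}

\begin{enumerate}
\item Suppose $x^\lambda=x^\mu=x^\nu=0$ and $K=0$. Then $s=0$ and $p=0$, and
the element $U$ above is $1\otimes S_{\tau^\lambda}S_{\tau^\mu}$. So $\clmn(n)$
is the Littlewood--Richardson coefficient of
$\tau^\lambda,\tau^\mu,\tau^\nu$, in agreement with \cite[Section 4.5]{KV}.

\item The bound of Theorem~\ref{explicit} is attained for every $s\ge1$. Take
$X_n=A_n$ and $a\ge s$, and let
\[
\lambda\rn=\nu\rn=\omega_a+\omega_{n+1-a},\qquad
\mu\rn=\omega_s+\omega_{n+1-s}.
\]
Here $l=r=a$, $K=0$, and the depth is $s$. Put $k=n+1-2a$, and work with
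characters of $gl_{n+1}$. The character for $\lambda$ is $\chi=\chi_\kappa$
with $\kappa=(1^a,0^k,(-1)^a)$. By the determinant in Lemma~\ref{JT}, the
character for $\mu$ is $e_s(z)e_s(z^{-1})-e_{s-1}(z)e_{s-1}(z^{-1})$. Hence
\[
\clmn(n)=\langle\chi e_s,\chi e_s\rangle
-\langle\chi e_{s-1},\chi e_{s-1}\rangle .
\]
For $j\le a$, Pieri's rule shows that $\langle\chi e_j,\chi e_j\rangle$ counts
the triples $(i_1,i_2,i_3)$ of nonnegative integers with sum $j$ and
$i_2\le k$. The difference counts those with sum $s$ and $i_1=0$, so
\[
\clmn(n)=1+\min(s,\;n+1-2a).
\]
The stable value is first reached at $n=2a+s-1=l+r+s-1$.

In this example $\lambda+\mu-\nu$ does not depend on $a$. So $l$ and $r$ must
bound the supports of the three weights, and not just the support of
$\lambda+\mu-\nu$. The length in the statement of \cite[Theorem 4.5]{KV} has
to be read in this way, which is how its proof uses it.
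\end{enumerate}

\end{document}
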